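\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsthm, amssymb, amsfonts, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
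\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}

\title{Noncommutative thickenings of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth complete intersections of dimension at least four which admit an NC-smooth thickening (in the sense of Kapranov): they are the projective spaces and the four-dimensional quadric. The proof rests on a topological obstruction. A thickening of a projective variety $X$ makes the positive Witt algebra act on the Hodge cohomology of $X$, subject to an analogue of Wu's formula. When $h^{1,1}=h^{2,2}=1$, this forces the total Pontryagin class to be $(1+p_1/(n+1))^{n+1}$, where $n=\dim X$. We also obtain non-existence theorems for subvarieties of small codimension and for sufficiently ample complete intersections in an arbitrary smooth projective variety.
\end{abstract}

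\maketitle

\section{Introduction}

One way of approaching noncommutative algebraic geometry is to study the formal neighbourhood of the commutative world. In \cite{Kap98}, Kapranov developed such a theory, based on algebras which are complete for the filtration by iterated commutators. Its smooth objects are the \emph{NC-smooth thickenings} of smooth varieties. These are sheaves of associative algebras whose abelianization is the structure sheaf, and whose completion at each point is an algebra of power series in free variables.

A basic problem of the theory, going back to \cite{Kap98}, is to decide which varieties have such a thickening. Kapranov proved that smooth affine varieties have one, and he constructed thickenings of projective spaces, Grassmannians and varieties of flags in a vector space. He also set up an obstruction theory for the global problem. Polishchuk and Tu (\cite{PT}) constructed thickenings from torsion-free connections, which covers abelian varieties. For moduli of vector bundles and of quiver representations, we refer to \cite{Kap98} and to the later work of Dyer and Polishchuk (\cite{DP}).

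Among complete intersections of dimension at least four, these constructions apply to the projective spaces and to the quadric fourfold, which is the Grassmannian $\mathrm{Gr}(2,4)$. We are not aware of any published result deciding the other cases. The difficulty is that the first obstruction depends quadratically on the choice of a class in $H^1(X,\Omega^2_X\otimes T_X)$. This group can be large, and all choices have to be excluded.

Our main result (Theorem \ref{thm:ci}) is that there are no other examples: \emph{a smooth complex complete intersection of dimension at least four has an NC-smooth thickening if and only if it is a linear subspace or a quadric fourfold.} In the remaining cases, even a thickening of second order does not exist.

The reason is topological. Let $X$ be any smooth projective variety of dimension $n$ with $h^{1,1}=h^{2,2}=1$. We prove in Theorem \ref{thm:pontryagin} that if $X$ has a thickening, then its total Pontryagin class has the same shape as that of $\bP^n$:
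\begin{equation}\label{eq:intro}
p(X)=\Bigl(1+\frac{p_1(X)}{n+1}\Bigr)^{n+1}.
\end{equation}
As \eqref{eq:intro} does not involve the equations of $X$, it extends the classification to all smooth subvarieties of projective space of codimension $c$ and dimension $n\geq 2c+2$ (Theorem \ref{thm:smallcodim}). Hartshorne's conjecture (\cite{Har}) predicts that these are complete intersections, but we do not use it. Formula \eqref{eq:intro} also excludes all Calabi--Yau varieties of even dimension $n\geq4$ with $h^{1,1}=h^{2,2}=1$. A relative form of the argument shows that every smooth projective variety of dimension at least seven contains complete intersections of codimension two without a thickening (Theorem \ref{thm:ample}).

Let us describe the strategy. The Atiyah class makes the shifted tangent bundle $T_X[-1]$ a Lie algebra in the derived category (\cite{Kap99}, \cite{Mar}). As Kapranov observed, a thickening exhibits the bracket as the commutator of an associative product. Now the ring $\bigoplus_k H^k(X,\Omega^k_X)$ is the ring of polynomial functions on $T_X[-1]$. So the vector fields $x\mapsto x^{k+1}$ act on it by derivations. We compute the adjoints of these derivations for the intersection pairing, and express the Pontryagin classes through them. This is modelled on the formulas of Wu and Hirzebruch (\cite{Hir53}) relating Steenrod operations to characteristic classes; for the link between the operators $x^{k+1}\partial/\partial x$ and the Steenrod algebra, see \cite{Wood}. When the spaces $H^{1,1}$ and $H^{2,2}$ are one-dimensional, all the Pontryagin classes depend on a single scalar, and \eqref{eq:intro} follows.

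Formula \eqref{eq:intro} is vacuous for $n\leq 3$, and we do not settle the case of complete intersections of these dimensions.

\subsection*{Summary of the Paper}

Section \ref{sec:prelim} fixes our conventions on thickenings, on the Atiyah class and on polynomial calculus in the derived category.

In Section \ref{sec:wu}, we attach derivations of the Hodge cohomology to an associative product on $T_X[-1]$ and prove the Wu formula for them.

In Section \ref{sec:pont}, we deduce \eqref{eq:intro} and apply it to Calabi--Yau varieties.

In Section \ref{sec:ci}, we prove the classification for complete intersections and for subvarieties of small codimension.

In Section \ref{sec:ample}, we treat ample divisors in an arbitrary variety.

The passage from a thickening to an associative product is carried out in Section \ref{sec:jets}. The appendix contains a cohomology computation needed in dimension four.

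\section{Preliminaries}\label{sec:prelim}

We work over $\bC$. Algebras are associative and unital. The symbol $X$ denotes a smooth connected projective variety of dimension $n$, with tangent bundle $T_X$ and cotangent bundle $\Omega_X$. Characteristic classes are taken with complex coefficients.

\subsection{NC-smooth thickenings}

We follow \cite{Kap98}. For an algebra $R$, let $R_i$ be the span of the iterated commutators of $i$ elements. For $d\geq1$, let $F^dR$ be the sum of the products $R\,R_{i_1}R\cdots R\,R_{i_l}R$ with all $i_\nu\geq2$ and $\sum_\nu(i_\nu-1)\geq d$. Thus $R/F^1R$ is the abelianization of $R$. Let $\mathcal N_d$ be the category of algebras with $F^{d+1}=0$. A \emph{central extension} is a surjection of algebras whose kernel is central and has square zero.

\begin{defn}
A finitely generated algebra $R$ in $\mathcal N_d$ is $d$-smooth if, for every central extension $\Lambda'\to\Lambda$ in $\mathcal N_d$, every homomorphism $R\to\Lambda$ lifts to $\Lambda'$.

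A $d$-smooth thickening of $X$ is a sheaf of algebras $\cA$ with a homomorphism $\cA\to\cO_X$ such that, for every affine open subset $U$, the algebra $\cA(U)$ is $d$-smooth with abelianization $\cO_X(U)$.
\end{defn}

An \emph{NC-smooth thickening} is the inverse limit of a compatible system of $d$-smooth thickenings, $d\geq1$. In particular, it yields a $2$-smooth thickening, and our non-existence results will only use the latter. For existence, we need the following.

\begin{thm}[\cite{Kap98}]\label{thm:grass}
Every Grassmannian of subspaces of a finite-dimensional vector space has an NC-smooth thickening.
\end{thm}

\subsection{The Atiyah class}

Let $D(X)$ be the bounded derived category of coherent sheaves. It is a rigid symmetric monoidal category with unit $\cO_X$, and we write $\sw$ for its symmetry. We put
\[
\fg=\fg_X:=T_X[-1].
\]
By the Koszul sign rule, $S^k\fg=\Lambda^kT_X[-k]$ and $S^k(\fg^\vee)=\Omega_X^k[k]$. The categorical trace of $\id_\fg$ is $-n$.

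The Atiyah class of an object $E$ of $D(X)$ is a morphism $a_E:\fg\otimes E\to E$. We refer to \cite{At}, \cite{Kap99} and \cite{Mar} for its standard properties. It is natural in $E$ and vanishes for $E=\cO_X$. Therefore
\begin{equation}\label{eq:invariant}
\eta\circ a_\fg=0\qquad\text{for every morphism }\eta:\fg\to\cO_X.
\end{equation}
If $j:X\to Y$ is a morphism of smooth varieties with differential $i:\fg_X\to j^*\fg_Y$, then $a_{j^*E}=j^*a_E\circ(i\otimes\id)$. Together with naturality, this gives
\begin{equation}\label{eq:functorial}
i\circ a_{\fg_X}=j^*a_{\fg_Y}\circ(i\otimes i).
\end{equation}

\subsection{Polynomial morphisms}

Consider the commutative algebra
\[
\cS:=\bigoplus_{k\geq0}S^k(\fg^\vee)=\bigoplus_{k=0}^n\Omega^k_X[k]
\]
in $D(X)$. A \emph{polynomial morphism} from $E$ to $E'$ is a morphism $E\to E'\otimes\cS$ in $D(X)$. Its component of degree $k$ is the same thing as a morphism $S^k\fg\otimes E\to E'$. In particular,
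\begin{equation}\label{eq:top}
\text{every homogeneous polynomial morphism of degree $n+1$ is zero.}
\end{equation}
The polynomial morphisms of degree zero are the morphisms of $D(X)$, and we call them \emph{constant}.

Polynomial morphisms are composed and tensored by means of the product of $\cS$. They form a rigid symmetric monoidal category $\cP(X)$, namely the category of free $\cS$-modules. The endomorphism ring of its unit is the commutative graded ring
\[
\cH(X)=\bigoplus_k\cH^k(X),\qquad \cH^k(X):=H^k(X,\Omega_X^k).
\]
Hence every polynomial endomorphism has a trace in $\cH(X)$, and $\tr(fg)=\tr(gf)$.

An \emph{element} of $\fg$ is a polynomial morphism $\cO_X\to\fg$. The coevaluation $\cO_X\to\fg\otimes\fg^\vee$ is an element of degree one. We call it the \emph{generic element} and denote it by $x$. A constant symmetric morphism $f:\fg^{\otimes k}\to E$ is determined by $f\circ x^{\otimes k}$. Every $h\in\cH^1(X)$ is of the form $\eta\circ x$ for a unique constant $\eta:\fg\to\cO_X$.

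We write $a_E(x):=a_E\circ(x\otimes\id_E)$ and $\sigma_k(E):=k!\ch_k(E)$. We identify $\cH(X)$ with the subring $\bigoplus_kH^{k,k}(X)$ of $H^*(X,\bC)$, with the normalization for which $\tr a_L(x)=c_1(L)$ for line bundles $L$. Atiyah's description of the Chern character then reads
\begin{equation}\label{eq:chern}
\tr\bigl(a_E(x)^k\bigr)=\sigma_k(E).
\end{equation}

Finally, polynomial morphisms can be differentiated. The universal derivation $\cS\to\fg^\vee\otimes\cS$ assigns to $f:E\to E'$ a polynomial morphism $df:\fg\otimes E\to E'$. The operation $d$ kills constant morphisms, obeys the Leibniz rule for compositions and tensor products, and satisfies $dx=\id_\fg$. For an element $\xi$ of $\fg$, we put
\[
\partial_\xi f:=df\circ(\xi\otimes\id_E).
\]
Equivalently, $\partial_\xi$ is induced by the unique derivation of $\cS$ whose restriction to $\fg^\vee$ is the transpose of $\xi$. It obeys the Leibniz rule and satisfies $\partial_\xi x=\xi$. It commutes with traces, because evaluations, coevaluations and symmetries are constant.

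\begin{lem}\label{lem:div}
For $\varphi\in\cH(X)$ and an element $\xi$ of $\fg$, we have
\[
\tr d(\varphi\xi)=\partial_\xi\varphi+\varphi\tr d\xi.
\]
\end{lem}
\begin{proof}
The Leibniz rule gives $d(\varphi\xi)=\xi\circ d\varphi+\varphi\,d\xi$. By cyclicity of the trace, $\tr(\xi\circ d\varphi)=d\varphi\circ\xi=\partial_\xi\varphi$.
\end{proof}

\section{Atiyah products and the Wu formula}\label{sec:wu}

In this section, we isolate the only consequence of a thickening that we shall use, and we derive from it a family of operators on $\cH(X)$.

\begin{defn}
An Atiyah product on $X$ is a morphism $m:\fg\otimes\fg\to\fg$ in $D(X)$ such that
\[
m\circ(m\otimes\id)=m\circ(\id\otimes m)\qquad\text{and}\qquad m-m\circ\sw=a_\fg.
\]
\end{defn}

No unit is required. The next statement is essentially Kapranov's construction of the noncommutative Atiyah class in \cite{Kap98}. We give a full proof in Section \ref{sec:jets}.

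\begin{thm}\label{thm:product}
If $X$ has a $2$-smooth thickening, then $X$ has an Atiyah product.
\end{thm}

\subsection{The action of the Witt algebra}

Fix an Atiyah product $m$. The elements of $\fg$ then form an associative algebra, so the powers $x^k$, $k\geq1$, are defined. Let
\[
\lambda:=m\circ(x\otimes\id),\qquad\rho:=m\circ(\id\otimes x)
\]
be the operators of left and right multiplication by $x$. By associativity they commute, and left and right multiplication by $x^k$ are $\lambda^k$ and $\rho^k$. For a polynomial $f\in\bC[s,t]$, we put
\[
\langle f\rangle:=\tr f(\lambda,\rho)\in\cH(X).
\]
For $k\geq0$, we define
\[
D_k:=\partial_{x^{k+1}},\qquad V_k:=s^{k+1}\frac{\partial}{\partial s}+t^{k+1}\frac{\partial}{\partial t},\qquad w_k:=\Bigl\langle\sum_{a+b=k}s^at^b\Bigr\rangle\in\cH^k(X).
\]

\begin{prop}\label{prop:witt}
The operator $D_k$ is a derivation of $\cH(X)$ of degree $k$, and the following statements hold:
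\begin{enumerate}
\item $[D_k,D_l]=(l-k)D_{k+l}$;
\item $D_k\langle f\rangle=\langle V_kf\rangle$ for all $f\in\bC[s,t]$;
\item $\sigma_k(T_X)=-\langle(s-t)^k\rangle$.
\end{enumerate}
\end{prop}
\begin{proof}
The Leibniz rule shows that $D_k$ is a derivation and that $D_kx^{l+1}=(l+1)x^{k+l+1}$. So the two sides of (1) are induced by derivations of $\cS$ which take the same value on $x$, and hence they agree.

Since $m$ is constant, $D_k\lambda=m\circ(x^{k+1}\otimes\id)=\lambda^{k+1}$. Likewise $D_k\rho=\rho^{k+1}$. As $\lambda$ and $\rho$ commute, we get $D_kf(\lambda,\rho)=(V_kf)(\lambda,\rho)$. Taking traces gives (2).

Finally, $\lambda-\rho=a_\fg(x)$ and $\sigma_k(\fg)=-\sigma_k(T_X)$, so (3) follows from \eqref{eq:chern}.
\end{proof}

\begin{cor}\label{cor:sigma2}
We have $\sigma_2(T_X)=2w_2-3D_1w_1$.
\end{cor}
\begin{proof}
We have $D_1w_1=\langle s^2+t^2\rangle$ and $-(s-t)^2=2(s^2+st+t^2)-3(s^2+t^2)$.
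\end{proof}

\subsection{The Wu formula}

The classes $w_k$ play for the operators $D_k$ the role which the Wu classes play for the Steenrod squares.

\begin{thm}\label{thm:wu}
For $0\leq k\leq n$ and $\varphi\in\cH^{n-k}(X)$, we have
\[
D_k\varphi+w_k\,\varphi=0.
\]
\end{thm}
\begin{proof}
The element $\varphi\,x^{k+1}$ has degree $n+1$, so it vanishes by \eqref{eq:top}. The Leibniz rule gives $d(x^{k+1})=\sum_{a+b=k}\lambda^a\rho^b$, whose trace is $w_k$. Now we apply Lemma \ref{lem:div} with $\xi=x^{k+1}$.
\end{proof}

\section{The Pontryagin classes}\label{sec:pont}

We now specialize to varieties with $h^{1,1}=1$. Lemma \ref{lem:tau} and Proposition \ref{prop:key} are stated under hypotheses weaker than $h^{2,2}=1$, since this will be needed in Sections \ref{sec:ci} and \ref{sec:ample}.

\begin{lem}\label{lem:tau}
Let $n\geq2$ and suppose that $\cH^1(X)$ is spanned by an ample class $h$. Let $m$ be an Atiyah product such that $D_1h=\tau h^2$ for some $\tau\in\bC$, and put $u:=\tau h$. Then $D_kh=u^kh$ for all $k\geq0$, and
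\begin{gather*}
w_1=-(n-1)u,\qquad\langle st\rangle\,h^{n-2}=u^2h^{n-2},\\
\sigma_2(T_X)\,h^{n-2}=(n+1)u^2h^{n-2}.
\end{gather*}
\end{lem}
\begin{proof}
Write $h=\eta\circ x$ with $\eta$ constant, so that $D_kh=\eta\circ x^{k+1}$. By \eqref{eq:invariant}, the morphism $\eta\circ m$ is symmetric. Its value on $x\otimes x$ is $D_1h=\tau h^2$, and so $\eta\circ m=\tau\,\eta\otimes\eta$. By induction, $\eta\circ x^{k+1}=\tau^kh^{k+1}$, which is the first assertion. In particular, $D_ku=u^{k+1}$.

Theorem \ref{thm:wu} for $\varphi=h^{n-k}$ now gives
\[
w_kh^{n-k}=-(n-k)u^kh^{n-k}.
\]
Since $w_1\in\bC h$ and $h^n\neq0$, we obtain $w_1=-(n-1)u$, and therefore $D_1w_1=-(n-1)u^2$. The last two formulas follow from the case $k=2$, using $\langle st\rangle=w_2-D_1w_1$ and Corollary \ref{cor:sigma2}.
\end{proof}

\begin{prop}\label{prop:key}
In the situation of Lemma \ref{lem:tau}, assume moreover that $\langle st\rangle\in\bC h^2$. Then
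\begin{equation}\label{eq:powersums}
\sigma_{2k}(T_X)=(n+1)u^{2k}\qquad\text{for all }k\geq1.
\end{equation}
Equivalently, $p(X)=(1+u^2)^{n+1}$.
\end{prop}
\begin{proof}
Let $W$ be the space of symmetric polynomials $f\in\bC[s,t]$ for which
\begin{equation}\label{eq:W}
\langle f\rangle=f(u,u)-(n+1)f(u,0).
\end{equation}
We claim that $W$ contains all symmetric polynomials. It contains $1$, since $\tr\id_\fg=-n$. By Lemma \ref{lem:tau}, it contains $s+t$. The same lemma and our hypothesis give $\langle st\rangle=u^2$, so it contains $st$.

Applying $D_k$ to either side of \eqref{eq:W} has the effect of replacing $f$ by $V_kf$. For the left side this is Proposition \ref{prop:witt}, and for the right side it follows from $D_ku=u^{k+1}$. Hence $W$ is stable under all the $V_k$. Put $e_{a,b}:=s^at^b+s^bt^a$. For $a,b\geq1$, we have
\begin{gather*}
V_{a-1}(s+t)=e_{a,0},\qquad V_{a-1}(st)=e_{a,1},\\
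V_{b-1}e_{a,1}=a\,e_{a+b-1,1}+e_{a,b}.
\end{gather*}
So $W$ contains every $e_{a,b}$, and the claim is proved.

Taking $f=(s-t)^{2k}$ and using Proposition \ref{prop:witt}(3), we get \eqref{eq:powersums}. The Pontryagin classes are the elementary symmetric functions of the squares of the Chern roots, and the $\sigma_{2k}(T_X)$ are the power sums of these squares. So the last assertion follows from Newton's identities.
\end{proof}

We can now state the general obstruction.

\begin{thm}\label{thm:pontryagin}
Let $X$ be a smooth projective variety of dimension $n$ with $h^{1,1}(X)=h^{2,2}(X)=1$. If $X$ has a $2$-smooth thickening, then
\[
p(X)=\Bigl(1+\frac{p_1(X)}{n+1}\Bigr)^{n+1}.
\]
In particular,
\begin{equation}\label{eq:quartic}
(n+1)\,\sigma_4(T_X)=\sigma_2(T_X)^2.
\end{equation}
\end{thm}
\begin{proof}
By Theorem \ref{thm:product}, $X$ has an Atiyah product. If $h$ is an ample class, then $\cH^1(X)=\bC h$ and $\cH^2(X)=\bC h^2$. So the hypotheses of Proposition \ref{prop:key} hold, and $p_1(X)=(n+1)u^2$.
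\end{proof}

By a Calabi--Yau variety we mean a smooth projective variety with trivial canonical bundle and $H^q(X,\cO_X)=0$ for $0<q<n$.

\begin{cor}
A Calabi--Yau variety of even dimension $n\geq4$ with $h^{1,1}=h^{2,2}=1$ has no $2$-smooth thickening.
\end{cor}
\begin{proof}
Write $n=2r$ and suppose that a thickening exists. By Theorem \ref{thm:pontryagin}, the Pontryagin numbers of $X$ are those of $\bP^n$ multiplied by a common constant. By the signature theorem (\cite{Hir66}), this constant is the signature of $X$, so it is an integer. As $c_1(X)=0$, the Riemann--Roch theorem gives
\[
2=\chi(\cO_X)=\widehat A(X)=\mathrm{sign}(X)\,\widehat A(\bP^{2r})=\mathrm{sign}(X)\,\frac{(-1)^r}{16^r}\binom{2r}{r}.
\]
Thus $\binom{2r}{r}$ is a power of $2$. But it is divisible by every prime $\ell$ with $r<\ell\leq2r$. Such a prime exists by Bertrand's postulate, and it is odd since $r\geq2$.
\end{proof}

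\section{Thickenings of complete intersections}\label{sec:ci}

In this section, $X$ is a smooth subvariety of $\bP:=\bP^{n+c}$, with normal bundle $N$ and hyperplane class $h$. For complete intersections of dimension at least five, Theorem \ref{thm:pontryagin} applies directly. In dimension four, $H^{2,2}$ contains primitive classes, and we first show that they do not contribute, except for the quadric.

\subsection{Fourfolds}

\begin{prop}\label{prop:fourfold}
Let $X$ be a smooth complete intersection of dimension four which is neither linear nor a quadric. Then for every Atiyah product on $X$, the classes $D_1h$ and $\langle st\rangle$ belong to $\bC h^2$.
\end{prop}
\begin{proof}
Replacing $\bP$ by the linear span of $X$, we may assume that $N=\bigoplus_a\cO_X(d_a)$ with all $d_a\geq2$. Put $\fp:=T_\bP|_X[-1]$ and $\fn:=N[-2]$. The normal bundle sequence gives a distinguished triangle
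\[
\fn\xrightarrow{\ e\ }\fg\xrightarrow{\ i\ }\fp\longrightarrow\fn[1].
\]
Write $h=\eta\circ x$. Since $h$ is restricted from $\bP$, the morphism $\eta$ factors through $i$. In particular, $\eta\circ e=0$.

Consider the two morphisms $S^2\fg\to\fg$ given by
\[
\beta:=m+m\circ\sw,\qquad\beta_0:=\eta\otimes\id+\id\otimes\eta.
\]
We have $\eta\circ\beta_0\circ(x\otimes x)=2h^2\neq0$, and so $i\circ\beta_0\neq0$. By Lemma \ref{lem:cohomology}(2), the space
\[
\Hom(S^2\fg,\fp)=H^1(X,\Omega_X^2\otimes T_\bP|_X)
\]
has dimension at most one. Hence $i\circ\beta=\tau\,i\circ\beta_0$ for some $\tau\in\bC$, and the triangle shows that
\[
\beta=\tau\beta_0+e\circ B\qquad\text{for some }B:S^2\fg\to\fn.
\]
Composing with $\eta$ and evaluating on $x\otimes x$, we get $D_1h=\tau h^2$.

Next, put $B_x:=B\circ(x\otimes\id)$. Then
\[
\lambda+\rho=\beta\circ(x\otimes\id)=\tau\,(h\,\id+x\circ\eta)+e\circ B_x.
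\]
The endomorphism $B_x\circ e$ of $\fn$ has degree one, so it is an element of
\[
H^1(X,\Omega_X\otimes\End N)=\bigoplus_{a,b}H^1\bigl(X,\Omega_X(d_a-d_b)\bigr).
\]
By Lemma \ref{lem:cohomology}(1), it equals $hC$ for a constant endomorphism $C$ of $\fn$. Using $\eta\circ x=h$, $\eta\circ e=0$ and $\tr\id_\fg=-4$, we find
\[
\langle(s+t)^2\rangle=\bigl(-\tau^2+2\tau\tr C+\tr C^2\bigr)h^2\in\bC h^2.
\]
Also $\langle(s-t)^2\rangle=-\sigma_2(T_X)\in\bC h^2$, since the Chern classes of $X$ are polynomials in $h$. Subtracting, we obtain $\langle st\rangle\in\bC h^2$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:ci}
For a smooth complete intersection $X$ of dimension $n\geq4$ in a complex projective space, the following statements are equivalent:
\begin{enumerate}
\item $X$ has an NC-smooth thickening;
\item $X$ has a $2$-smooth thickening;
\item $X$ has an Atiyah product;
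\item $X$ is a linear subspace or a quadric of dimension four.
\end{enumerate}
\end{thm}
\begin{proof}
The varieties in (4) are Grassmannians, so (4) implies (1) by Theorem \ref{thm:grass}. Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{thm:product}.

Suppose that (3) holds and (4) fails. By the Lefschetz hyperplane theorem, $\cH^1(X)=\bC h$, and $\cH^2(X)=\bC h^2$ if $n\geq5$. Using Proposition \ref{prop:fourfold} when $n=4$, we see that the hypotheses of Proposition \ref{prop:key} hold in all cases. Hence $X$ satisfies \eqref{eq:quartic}.

Let $d_1,\dots,d_c$ be the degrees of the equations of $X$, and put $y_a:=d_a^2-1$. The Euler sequence and the normal bundle sequence give
\[
\sigma_k(T_X)=\Bigl(n+c+1-\sum_ad_a^k\Bigr)h^k\qquad(k\geq1).
\]
Since $h^4\neq0$, equation \eqref{eq:quartic} becomes
\[
(n+1)\Bigl(n+1-\sum_a(y_a^2+2y_a)\Bigr)=\Bigl(n+1-\sum_ay_a\Bigr)^2,
\]
that is,
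\[
\Bigl(\sum_ay_a\Bigr)^2+(n+1)\sum_ay_a^2=0.
\]
So every $d_a$ equals $1$ and $X$ is linear, a contradiction.
\end{proof}

\begin{rem}
For $n\geq5$, the proof only uses that $b_2=b_4=1$ and that the Pontryagin classes violate \eqref{eq:quartic}. So no smooth projective variety diffeomorphic to a non-linear complete intersection of dimension at least five has a thickening.
\end{rem}

\subsection{Subvarieties of small codimension}

We use Barth's theorem (\cite{Bar}): for a smooth subvariety $X\subset\bP^{n+c}$ of dimension $n$, the restriction $H^k(\bP^{n+c},\bC)\to H^k(X,\bC)$ is bijective for $k\leq n-c$.

\begin{thm}\label{thm:smallcodim}
Let $X\subset\bP^{n+c}$ be a smooth subvariety of dimension $n\geq2c+2$, where $c\geq1$. Then $X$ has an NC-smooth thickening if and only if it is a linear subspace or a quadric of dimension four.
\end{thm}
\begin{proof}
For $c=1$ this is Theorem \ref{thm:ci}. Let $c\geq2$ and suppose that $X$ has a thickening; we must show that $X$ is linear. As $n-c\geq4$, Barth's theorem gives $b_2(X)=b_4(X)=1$. Put $z:=h^2$. By Theorem \ref{thm:pontryagin}, $p(X)=(1+\theta z)^{n+1}$ for some scalar $\theta$. Writing $1+\theta z=(1+z)-(1-\theta)z$, we obtain
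\[
p(N)=\frac{(1+z)^{n+c+1}}{(1+\theta z)^{n+1}}=\sum_{l\geq0}\binom{n+l}{l}(1-\theta)^l\,z^l(1+z)^{c-l}.
\]
The terms with $l\leq c$ are polynomials in $z$ of degree at most $c$, and those with $l\geq c+2$ are divisible by $z^{c+2}$. Therefore
\[
p_{c+1}(N)=\binom{n+c+1}{c+1}(1-\theta)^{c+1}h^{2c+2}.
\]
The left side vanishes because $N$ has rank $c$, while $h^{2c+2}\neq0$. So $\theta=1$ and $p_c(N)=h^{2c}$. On the other hand, $p_c(N)=c_c(N)^2$, and $c_c(N)=\deg(X)\,h^c$ by the self-intersection formula. Hence $\deg(X)=1$.
\end{proof}

\section{Ample divisors in an arbitrary variety}\label{sec:ample}

Throughout this section, $Y$ is a smooth connected projective variety of dimension $n+1\geq6$, with no condition on its cohomology, and $L$ is an ample line bundle on $Y$. For a smooth ample divisor $j:X\to Y$ with differential $i:\fg_X\to j^*\fg_Y$, we consider the maps
\[
\res:\Hom(\fg_Y^{\otimes k},\fg_Y)\to\Hom(\fg_X^{\otimes k},j^*\fg_Y),\qquad f\mapsto j^*f\circ i^{\otimes k}.
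\]
Atiyah products $m_X$ and $m_Y$ are called \emph{compatible} if $\res(m_Y)=i\circ m_X$. We show that Atiyah products extend from divisors of large degree, and that the class of the divisor then satisfies a differential equation.

\begin{lem}\label{lem:lift}
There is an integer $d_0(Y,L)$ such that, if $d\geq d_0(Y,L)$ and $X\in|L^d|$ is smooth, then every Atiyah product on $X$ is compatible with an Atiyah product on $Y$.
\end{lem}
\begin{proof}
Put $E_k:=\Omega_Y^{\otimes k}\otimes T_Y$ for $0\leq k\leq3$. By Serre duality and Serre vanishing, there is $d_0\geq 1$ such that $H^q(Y,E_k\otimes L^{-l})=0$ for all $q\leq n$ and $l\geq d_0$. Let $d\geq d_0$ and $N:=L^d|_X$. The restriction sequence shows that, for $q<n$ and $r\geq1$,
\[
H^q(Y,E_k)\xrightarrow{\ \sim\ }H^q(X,E_k|_X),\qquad H^q(X,E_k|_X\otimes N^{-r})=0.
\]
The complex $[N^{-1}\to\Omega_Y|_X]^{\otimes k}\otimes T_Y|_X$ is a resolution of $\Omega_X^{\otimes k}\otimes T_Y|_X$. Its term of degree $0$ is $E_k|_X$. For $1\leq r\leq k$, its term of degree $-r$ is a sum of copies of $E_{k-r}|_X\otimes N^{-r}$. So the part of negative degree has no hypercohomology in degrees less than $n-k$. It follows that
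\[
H^q(Y,E_k)\longrightarrow H^q(X,\Omega_X^{\otimes k}\otimes T_Y|_X)
\]
is bijective for $q+k<n$ and, if $k\geq1$, injective for $q+k=n$. For $q=k-1$, this is the map $\res$. As $n\geq5$, the map $\res$ is bijective for $k=2$ and injective for $k=3$.

Given $m_X$, define $m_Y$ by $\res(m_Y)=i\circ m_X$. By \eqref{eq:functorial}, the commutator of $m_Y$ and the morphism $a_{\fg_Y}$ have the same restriction, so they are equal. The associator of $m_Y$ restricts to the composite of $i$ with the associator of $m_X$, so it vanishes.
\end{proof}

For a variety with an Atiyah product and a class $v\in\cH^1$, we put
\[
Q(v):=3\,v\,D_1^2v-3\,(D_1v)^2-2\,v\,D_2v\in\cH^4.
\]
This expression is quadratic in $v$.

\begin{prop}\label{prop:schwarz}
Let $X\subset Y$ be a smooth ample divisor of class $v$, and let $m_X$ and $m_Y$ be compatible Atiyah products. Then $j^*:\cH(Y)\to\cH(X)$ commutes with the operators $D_k$, and $Q(v)=v^4$ in $\cH(Y)$.
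\end{prop}
\begin{proof}
Let $x$ be the generic element of $\fg_X$. The class $j^*\varphi$ is obtained by pulling back the polynomial $\varphi$ and evaluating it on $i\circ x$. By compatibility,
\[
D_k(i\circ x)=i\circ x^{k+1}=(i\circ x)^{k+1}.
\]
So the first assertion follows from the Leibniz rule.

Let $k\in\{1,2\}$. Since $n\geq5$, the Lefschetz hyperplane theorem shows that $j^*$ is bijective in degree $k$. Define $A_k\in\cH^k(Y)$ by $w_k(X)=j^*(w_k(Y)+A_k)$. Let $\varphi\in\cH^{n-k}(Y)$. Applying Theorem \ref{thm:wu} to $j^*\varphi$ on $X$ and to $v\varphi$ on $Y$, we get
\begin{align*}
\int_Y\bigl(v\,D_k\varphi+w_k(Y)\,v\varphi+A_k\,v\varphi\bigr)&=0,\\
\int_Y\bigl(v\,D_k\varphi+w_k(Y)\,v\varphi+(D_kv)\,\varphi\bigr)&=0.
\end{align*}
By Serre duality, $D_kv=A_kv$. Hence $D_1^2v=(D_1A_1+A_1^2)v$, and
\[
Q(v)=(3D_1A_1-2A_2)\,v^2.
\]
Finally, $\sigma_2(T_X)=j^*(\sigma_2(T_Y)-v^2)$. Comparing the formulas of Corollary \ref{cor:sigma2} for $X$ and $Y$, we find $3D_1A_1-2A_2=v^2$.
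\end{proof}

\begin{thm}\label{thm:ample}
Let $L$ be an ample line bundle on a smooth projective variety $Y$.
\begin{enumerate}
\item If $\dim Y\geq6$ and $h^{1,1}(Y)=1$, then for all sufficiently large $d$, no smooth member of $|L^d|$ has a $2$-smooth thickening.
\item Let $\dim Y\geq7$, let $d_1\geq d_0(Y,L)$ and let $X_1\in|L^{d_1}|$ be smooth. Then for all sufficiently large $d_2$, no smooth divisor $X_2$ on $X_1$ in the linear system of $L^{d_2}|_{X_1}$ has a $2$-smooth thickening.
\end{enumerate}
\end{thm}
\begin{proof}
Put $h:=c_1(L)$.

(1) Let $d\geq d_0(Y,L)$ and suppose that a smooth $X\in|L^d|$ has a thickening. Theorem \ref{thm:product} and Lemma \ref{lem:lift} give compatible Atiyah products on $X$ and $Y$. The proof of Proposition \ref{prop:schwarz} shows that $D_1h=A_1h$ with $A_1\in\cH^1(Y)=\bC h$, say $A_1=\tau h$. By Lemma \ref{lem:tau}, we have $Q(h)=(6-3-2)\tau^2h^4=\tau^2h^4$. So the equation $Q(dh)=d^4h^4$ gives $\tau^2=d^2$. Lemma \ref{lem:tau}, applied to $Y$, now yields
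\[
\int_Y\sigma_2(T_Y)\,h^{n-1}=(n+2)\,d^2\int_Yh^{n+1}.
\]
This holds for at most one positive $d$.

(2) Let $d_2\geq d_0(X_1,L|_{X_1})$ and $d_2>d_1$, and suppose that $X_2$ has a thickening. Applying Theorem \ref{thm:product} and then Lemma \ref{lem:lift} twice, we obtain Atiyah products on $X_2$, $X_1$ and $Y$, each compatible with the next. Proposition \ref{prop:schwarz} for $X_1\subset Y$ gives $Q(h)=d_1^2h^4$ on $Y$, and hence on $X_1$. For $X_2\subset X_1$, it gives $Q(h)=d_2^2h^4$ on $X_1$. Since $h^4\neq0$ on $X_1$, we get $d_1=d_2$, a contradiction.
\end{proof}

\section{The Atiyah product of a thickening}\label{sec:jets}

Our goal here is to prove Theorem \ref{thm:product}. We use the noncommutative analogue of the algebra of jets; compare \cite{Kap98} and \cite{PT}. Let $\cA$ be a $2$-smooth thickening of $X$.

\subsection{Noncommutative jets}

Let $U\subset X$ be an affine open subset and put $A:=\cO_X(U)$. Let $I$ be the kernel of the multiplication map $A\otimes_\bC\cA(U)\to A$, and define
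\[
J(U):=\bigl(A\otimes_\bC\cA(U)\bigr)/I^4.
\]
This algebra is functorial in $U$ and contains $A=A\otimes1$ in its centre. Its abelianization is the usual algebra of $3$-jets, namely the quotient of $A\otimes_\bC A$ by the fourth power of the ideal of the diagonal. Since $A\otimes_\bC\cA(U)=A\oplus I$, all commutators lie in $I^2$. Hence $I/I^2=\Omega_X(U)$ canonically. Let
\[
\Theta(U):=\bigoplus_{k=0}^3\Omega_X^{\otimes k}(U)
\]
be the tensor algebra of $\Omega_X(U)$ over $A$, truncated above degree three.

\begin{lem}\label{lem:jets}
Let $z_1,\dots,z_n$ be \'etale coordinates on $U$, with lifts $\tilde z_a\in\cA(U)$. Then the homomorphism of $A$-algebras
\[
\phi:\Theta(U)\to J(U),\qquad dz_a\mapsto1\otimes\tilde z_a-z_a\otimes1,
\]
is an isomorphism, and it induces the canonical identification of $\Omega_X(U)$ with $I/I^2$.
\end{lem}
\begin{proof}
The last assertion is clear, and it implies that $\phi$ is surjective. Let $\Theta_+$ be the ideal of elements of positive degree in $\Theta:=\Theta(U)$. As $A$ is central, an iterated commutator of $l\geq2$ elements lies in $\Theta_+^l$. Therefore $F^3\Theta\subset\Theta_+^4=0$, and $\Theta$ belongs to $\mathcal N_2$. The two surjections
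\[
\Theta\longrightarrow\Theta/(F^1\Theta\cap\Theta_+^3)\longrightarrow\Theta/F^1\Theta
\]
are central extensions, because their kernels are annihilated by $\Theta_+$ on both sides.

Taylor expansion in the coordinates $z_a$ is a homomorphism $A\to\Theta/F^1\Theta$ which sends $z_a$ to $z_a+dz_a$. By $2$-smoothness, its composite with $\cA(U)\to A$ lifts to a homomorphism $\cA(U)\to\Theta$. The $A$-linear extension of this lift maps $I$ into $\Theta_+$, so it induces $\psi:J(U)\to\Theta$. The endomorphism $\psi\circ\phi$ is the identity on $\Theta_+/\Theta_+^2$, hence on all the quotients $\Theta_+^l/\Theta_+^{l+1}$. So it is bijective, and $\phi$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}

Cover $X$ by affine open subsets $U_\alpha$ with \'etale coordinates, and choose isomorphisms $\phi_\alpha$ as in Lemma \ref{lem:jets}. The lemma also applies to the intersections of these subsets, which are affine. So we have algebra automorphisms $g_{\alpha\beta}:=\phi_\alpha^{-1}\phi_\beta$ of $\Theta(U_\alpha\cap U_\beta)$. On $\Omega_X$, they have the form
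\[
g_{\alpha\beta}=\id+\delta_{\alpha\beta}+\epsilon_{\alpha\beta},
\]
where $\delta_{\alpha\beta}:\Omega_X\to\Omega_X^{\otimes2}$ and $\epsilon_{\alpha\beta}:\Omega_X\to\Omega_X^{\otimes3}$ are $\cO_X$-linear. The components of degree two and three of the equation $g_{\alpha\gamma}=g_{\alpha\beta}g_{\beta\gamma}$ are
\begin{align*}
\delta_{\alpha\gamma}&=\delta_{\alpha\beta}+\delta_{\beta\gamma},\\
\epsilon_{\alpha\gamma}&=\epsilon_{\alpha\beta}+\epsilon_{\beta\gamma}+(\delta_{\alpha\beta}\otimes\id+\id\otimes\delta_{\alpha\beta})\circ\delta_{\beta\gamma}.
\end{align*}
Thus the $\delta_{\alpha\beta}$ define a class $\delta\in\Ext^1(\Omega_X,\Omega_X^{\otimes2})$, and
\begin{equation}\label{eq:square}
(\delta\otimes\id+\id\otimes\delta)\circ\delta=0\qquad\text{in }\Ext^2(\Omega_X,\Omega_X^{\otimes3}).
\end{equation}

Next we compute the symmetric part of $\delta$. Let $z_a$ be the coordinates on $U_\alpha$, and let $y$ be one of the coordinates on $U_\beta$. Passing to abelianizations, Taylor's formula shows that the image of $\delta_{\alpha\beta}(dy)$ in $S^2\Omega_X$ is $\frac12\sum_{a,b}\frac{\partial^2y}{\partial z_a\partial z_b}\,dz_a\,dz_b$. If $\flip$ exchanges the two factors of $\Omega_X^{\otimes2}$, it follows that
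\[
(\delta_{\alpha\beta}+\flip\circ\delta_{\alpha\beta})(dy)=\sum_{a,b}\frac{\partial^2y}{\partial z_a\partial z_b}\,dz_a\otimes dz_b=(\nabla_\alpha-\nabla_\beta)(dy).
\]
Here $\nabla_\alpha$ is the connection on $\Omega_X|_{U_\alpha}$ for which the differentials of the coordinates are parallel. The cocycle $\nabla_\alpha-\nabla_\beta$ represents the Atiyah class of $\Omega_X$ up to sign. So $\delta+\flip\circ\delta$ is this Atiyah class, up to sign.

It remains to shift. We regard $\delta$ as a morphism
\[
\Delta:\fg^\vee=\Omega_X[1]\longrightarrow\Omega_X^{\otimes2}[2]=\fg^\vee\otimes\fg^\vee.
\]
By the Koszul sign rule, the symmetry of $\fg^\vee\otimes\fg^\vee$ corresponds to $-\flip$. Up to a common sign, $\Delta\otimes\id$ and $\id\otimes\Delta$ correspond to $\delta\otimes\id$ and $-\id\otimes\delta$, because in the second case a class of degree one is moved past the first shift. Hence \eqref{eq:square} says that $\Delta$ is coassociative, while $\Delta-\sw\circ\Delta$ corresponds to $\delta+\flip\circ\delta$.

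The transpose $m:\fg\otimes\fg\to\fg$ of $\Delta$ is therefore associative. Since the Atiyah classes of dual bundles are transposes of each other up to sign, the commutator of $m$ is $\pm a_\fg$. So one of $m$ and $-m$ is an Atiyah product. \qed

\section{Appendix}

We prove the statement on the cohomology of fourfolds which was used in Proposition \ref{prop:fourfold}.

\begin{lem}\label{lem:cohomology}
Let $X\subset\bP=\bP^{4+c}$ be a smooth complete intersection of dimension four, of degrees $d_1,\dots,d_c\geq2$, with $\sum_a(d_a-1)\geq2$. Then:
\begin{enumerate}
\item $H^1(X,\Omega_X(l))=0$ for $l\neq0$, and $H^1(X,\Omega_X)=\bC h$;
\item $\dim H^1(X,\Omega_X^2\otimes T_\bP|_X)\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
All cohomology is taken on $X$, and bundles on $\bP$ are tacitly restricted to $X$. Let $V$ be the vector space in the Euler sequence
\[
0\to\cO\to V\otimes\cO(1)\to T_\bP\to0.
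\]
We use that $X$ is projectively normal, that it lies in no hyperplane, and that $H^q(\cO(l))=0$ for $1\leq q\leq3$ and all $l$.

(1) The dual Euler sequence gives $H^0(\Omega_\bP(1))=0$ and $H^2(\Omega_\bP(l))=0$ for all $l$. It also identifies $H^1(\Omega_\bP(l))$ with the cokernel of $V^*\otimes H^0(\cO(l-1))\to H^0(\cO(l))$, which is $\bC$ for $l=0$ and zero otherwise. Since $H^2(N^\vee(l))=0$, the conormal sequence shows that $H^1(\Omega_X(l))$ is a quotient of $H^1(\Omega_\bP(l))$. This proves (1).

(2) The exact sequence
\[
0\to\Omega^2_\bP(1)\to\Lambda^2V^*\otimes\cO(-1)\to\Omega_\bP(1)\to0
\]
gives $H^1(\Omega_\bP^2(1))=0$. Consider the resolution
\begin{equation}\label{eq:resolution}
0\to S^2N^\vee\to N^\vee\otimes\Omega_\bP\to\Omega^2_\bP\to\Omega_X^2\to0.
\end{equation}
As $H^2(N^\vee\otimes\Omega_\bP(1))$ and $H^3(S^2N^\vee(1))$ vanish as well, we get $H^1(\Omega_X^2(1))=0$. By the Euler sequence, $H^1(\Omega_X^2\otimes T_\bP)$ is therefore the kernel of $H^2(\Omega_X^2)\to V\otimes H^2(\Omega_X^2(1))$. By Serre duality, it is dual to the cokernel of the multiplication map
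\[
\mu:V^*\otimes H^2(\Omega_X^2(-1))\to H^2(\Omega_X^2).
\]

Let $K$ be the canonical bundle of $X$. Dualizing \eqref{eq:resolution} and using $\Lambda^2T_X\otimes K\cong\Omega_X^2$, we obtain the exact sequence
\[
0\to\Omega_X^2\to\Lambda^2T_\bP\otimes K\to N\otimes T_\bP\otimes K\to S^2N\otimes K\to0.
\]
Its iterated connecting maps
\[
\kappa_l:H^0(S^2N\otimes K(l))\to H^2(\Omega_X^2(l))
\]
commute with multiplication by linear forms, and
\[
\dim\operatorname{coker}\kappa_0\leq\dim H^1(N\otimes T_\bP\otimes K)+\dim H^2(\Lambda^2T_\bP\otimes K).
\]
The first term vanishes by the Euler sequence. For the second, the sequence $0\to T_\bP\to\Lambda^2V\otimes\cO(2)\to\Lambda^2T_\bP\to0$ and the Euler sequence give injections
\[
H^2(\Lambda^2T_\bP\otimes K)\hookrightarrow H^3(T_\bP\otimes K)\hookrightarrow H^4(K)=\bC.
\]
So the image of $\kappa_0$ has codimension at most one.

Finally, $S^2N\otimes K$ is the sum of the line bundles of degrees
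\[
d_a+d_b-5+\sum_\nu(d_\nu-1),\qquad a\leq b,
\]
and these degrees are positive by hypothesis. By projective normality, the map $V^*\otimes H^0(S^2N\otimes K(-1))\to H^0(S^2N\otimes K)$ is surjective. Hence the image of $\mu$ contains the image of $\kappa_0$, and $\dim\operatorname{coker}\mu\leq1$.
\end{proof}

\begin{rem}
For the quadric fourfold, $S^2N\otimes K$ has degree zero and the last step fails. This is the only place where the proof of Theorem \ref{thm:ci} distinguishes $\mathrm{Gr}(2,4)$ from the other non-linear complete intersections.
\end{rem}

\end{document}
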